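\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sbar}{\bar\sigma}
\newcommand{\rk}{r_\kappa}
\newcommand{\rIR}{r_{\rm IR}}
\newcommand{\av}[1]{\langle #1\rangle_\kappa}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{\bf Conductivity bounds in general charged dilaton backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optical conductivity of finite density states dual to
Einstein-Maxwell-dilaton gravity, with an arbitrary potential, an arbitrary
gauge coupling and no scaling ansatz. Causality and the null energy condition
imply that a logarithmic average of $\re\sigma$ at frequency $\kappa$ is at most
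$16D\ell^2\kappa$ for $2\pi T\le\kappa\le1/(4\ell)$. Here $D$ is the Drude weight
and $\ell$ is a length fixed by the enthalpy. At zero temperature a law
$\re\sigma\sim\omega^n$ therefore requires $n>1$, provided the average converges
at high frequency. If the gauge coupling has logarithmic slope at most $\alpha$,
the bound improves to an explicit exponent, which is
$\sqrt{4+\alpha^2}/(\sqrt{4+\alpha^2}-1)$ in two spatial dimensions. We construct
asymptotically AdS ground states showing that both exponents are optimal. We also
construct a ground state with $\re\sigma\sim\omega^{-2/3}$, which shows that the
high frequency condition cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

The gauge/gravity duality \cite{Maldacena} turns transport in strongly coupled
matter into wave propagation on a classical geometry, and it has been widely
applied to metals without quasiparticles \cite{Hartnoll}. One target of this
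program is the optical conductivity of the cuprates, which falls roughly as
$\omega^{-2/3}$ over a broad range of frequencies \cite{vdM}. It is natural to ask
whether the simplest holographic metals, which contain a metric, one gauge field
and neutral scalars, can behave in this way.

Charged dilaton black branes with a constant potential have
$\re\sigma\sim\omega^2$ at zero temperature \cite{GKPT}. With a Liouville
potential the exponent varies with the couplings. It was computed by Lee, Nam,
Pang and Park \cite{LNPP}, who proposed parameters giving $\omega^{-0.65}$, and by
Charmousis et al.\ \cite{CGKKM}, who found it to be positive for the stable
scaling solutions. For an infrared geometry with dynamical exponent $z\neq1$ and
hyperscaling violation exponent $\theta$ in $d$ spatial dimensions, the result is
$n=2+(d-2-\theta)/z$. Gout\'eraux \cite{Gouteraux} treated also the case $z=1$ and
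charged bulk matter, and showed that the null energy condition and thermodynamic
stability make the exponents positive. Negative exponents have been obtained from
a gauge field which does not support the infrared geometry \cite{KPB}, and at
intermediate frequencies from a massive vector field \cite{BCG}.

All these results concern a region of the bulk in which the fields are powers of
the radial coordinate, and they determine an exponent but not its coefficient.
They leave open what happens in crossovers, at nonzero temperature, and in
ground states which never settle into a scaling form. For general couplings the
DC limit at $T>0$ is known \cite{Jain,CCJ,DGH}, as are sum rules linear in the
spectral function \cite{GHK}, but these do not restrict the low frequency exponent.

In this paper we bound the conductivity without solving for the background. Let
$\sigma_1(\omega)=\re\sigma(\omega)$ at $\omega\ne0$, and define
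\be\label{sbar}
\sbar(\kappa)=\exp\left[\frac2\pi\int_0^\infty
\frac{\kappa\,\log\sigma_1(\omega)}{\omega^2+\kappa^2}\,d\omega\right].
\ee
This average preserves power laws: if $\sigma_1=A\omega^n$, then
$\sbar=A\kappa^n$. In terms of the charge density $\rho$, the enthalpy density
$\epsilon+P$ and the ultraviolet AdS radius $L$, we set
\be\label{Dl}
D=\frac{\rho^2}{\epsilon+P},\qquad
\ell^{\,d+1}=\frac{(d+1)L^d}{16\pi G_N(\epsilon+P)} .
\ee
Thus $D$ is the Drude weight, and $\ell$ is the horizon position of a neutral
AdS black brane with the same enthalpy. For every charged black brane and every
charged ground state in $d\ge2$, as defined in Section 2, we show that
\be\label{main1}
\sbar(\kappa)\le16\,D\ell^2\kappa
\quad\text{for}\quad 2\pi T\le\kappa\le\frac1{4\ell},
\qquad\qquad
\int_{2\pi T}^{1/(4\ell)}\frac{\sbar(\kappa)}{\kappa^2}\,d\kappa
\le\frac{16}{d-1}\,D\ell^2 .
\ee
The potential, the gauge coupling and the number of scalars are arbitrary. If
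the gauge coupling $Z$ obeys $|\nabla\log Z|\le\alpha$ for some $\alpha>0$, as
the exponential coupling of Ref.~\cite{LNPP} does, then in the same range
\be\label{main2}
\sbar(\kappa)\le C(\alpha,d)\,D\ell\,(\kappa\ell)^{n_*},\qquad
n_*=1+\frac{2(d-1)}{\sqrt{(3d-2)^2+2d(d-1)\alpha^2}-d},
\ee
again for any potential. The constant is given in \eq{Cad}. The exponents in
both bounds are optimal.

Logarithmic integrals of the type (\ref{sbar}) are familiar from the matching of
electrical networks \cite{Fano} and from Szeg\H{o}'s theorem. The analytic
inequality of Section 3.2 rests on the entropy method which Bessonov and Denisov
\cite{BD} developed for Krein strings. Our new ingredients are the estimates of
Section 4, which combine that inequality with the Einstein equations.

In Section 2 we describe the backgrounds. In Section 3 we reduce the gauge field
fluctuation to a transmission line and estimate $\sbar$. The bounds are derived
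in Section 4. In Section 5 we construct ground states which attain the exponents,
and one which has a strange metal conductivity. We conclude in Section 6.

\section{Charged background with general couplings}

We consider the action
\be\label{action}
S=\int d^{d+2}x\sqrt{-g}\left[R-\frac12G_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J
-\frac14Z(\phi)F^2-V(\phi)\right],\qquad d\ge2,
\ee
in units $16\pi G_N=L=1$. The couplings are smooth, $Z$ is positive and $G_{IJ}$
is positive definite. Norms of $\phi'$ and of $\nabla\log Z$ are taken with
$G_{IJ}$. After the scalar of Ref.~\cite{LNPP} is multiplied by two, that model
has $d=2$, $Z=4e^{\alpha\phi}$ and $V=2\Lambda e^{-\eta\phi/2}$.

A static, homogeneous and rotationally invariant electric solution can be
written in a tortoise coordinate $0<r<\rIR\le\infty$ as
\be
ds^2=\frac1{u(r)^2}\Big[N(r)(-dt^2+dr^2)+d\vec x^{\,2}\Big],\qquad
A=A_t(r)\,dt,\qquad\phi=\phi(r).
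\ee
With the abbreviations
\be
f=-\frac{N'}{N},\qquad h=\frac{f}{u^d},\qquad\beta=\frac{u'}{N},
\ee
the Maxwell equation and the three independent Einstein equations are
\begin{align}
A_t'&=-\rho\,Nu^{d-2}/Z,\label{gauss}\\
h'&=\rho A_t',\label{ein1}\\
\beta'&=\frac{u\,|\phi'|^2}{2d\,N},\label{ein2}\\
V&=\frac{d\,u^{d+2}}{N}\left(\frac{u'}{u^{d+1}}\right)'-\frac{\rho^2u^{2d}}{2Z}.
\label{ein3}
\end{align}
We assume $\rho\neq0$. At the boundary $r\to0$ we impose AdS asymptotics:
$u\to0$, $N\to1$, $\beta\to1$, and $\phi$ tends to a constant with $r|\phi'|$
bounded. In the infrared we allow two possibilities.
\begin{itemize}
\item A \emph{black brane} has a regular horizon at $\rIR=\infty$. There
$f\to4\pi T>0$ and $4\pi u^{-d}$ tends to the entropy density $s$, so $h\to sT$.
\item A \emph{ground state} is any solution with $h\to0$ as $r\to\rIR$. We then
set $T=0$.
\end{itemize}
The second condition is the statement $sT=0$. It holds for the extremal
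Reissner-Nordstr\"om brane and for the scaling ground states, where
$h\sim r^{-1-(d-\theta)/z}$ if $z\ne1$, but it does not prescribe any asymptotic
form. In both cases \eq{ein1} gives $h=sT+\rho A_t$ in the gauge $A_t(\rIR)=0$.
Hence $h(0)=sT+\mu\rho=\epsilon+P$, where $\mu$ is the chemical potential.

By rescaling $t,r,\vec x$ and $u$ together we set $\ell=1$, that is
$h(0)=d+1$. We introduce
\be\label{HW}
H=\frac{h(0)}{h},\qquad W=\frac{Z\,u^{2-d}}{H^2}.
\ee
Since $h$ decreases to a non-negative limit, $H$ is positive. Then
Eqs.~(\ref{gauss})--(\ref{ein2}) give
\be\label{sys}
H'=\frac{DN}{W},\qquad f=\frac{(d+1)u^d}{H},\qquad u'=\beta N,\qquad
\beta'\ge0,\qquad\beta\ge1 .
\ee
The inequality $\beta'\geq0$ is the radial null energy condition. We see that $H$
increases from $1$, $N$ decreases from $1$, and $u$ increases from $0$.

We will need three elementary consequences:
\be\label{elem}
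rN\le u,\qquad N\ge1-u^{d+1},\qquad(d+1)u^d\ge1\quad\text{for }r\ge1 .
\ee
The first follows from $u\ge\int_0^rN$. The second follows by integrating
$-N'=fN\le(d+1)u^du'$. For the third, let $u_*=(d+1)^{-1/d}$. As long as
$u\le u_*$ we have $u'\ge N\ge1-u_*/(d+1)$. This is at least $u_*$, because
$(1+\frac1{d+1})^d<e<d+1$. So $u$ reaches $u_*$ no later than $r=1$.

\section{Fluctuation of the background gauge field}

\subsection{Conductivity as a conserved flux}

We turn on $A_x(r)e^{-i\omega t}$ together with
$g_{tx}=u^{-2}\chi(r)e^{-i\omega t}$. The $(r,x)$ Einstein equation is
$\chi'=\rho Nu^dA_x$, and the Maxwell equation becomes
\be
\left(Zu^{2-d}A_x'\right)'+\omega^2Zu^{2-d}A_x=\rho^2Nu^dA_x .
\ee
At $\omega=0$ this is solved by $A_x=h$ \cite{Jain,CCJ,DGH}, as one checks from
$Zu^{2-d}h'=-\rho^2N$. The mass term is therefore removed by the variables
$E=HA_x$ and $J=WE'/(i\omega)$, which obey
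\be\label{line}
E'=\frac{i\omega}{W}\,J,\qquad J'=i\omega W\,E .
\ee
These are the equations of a lossless transmission line with unit propagation
speed and characteristic admittance $W(r)$. They imply
\be\label{flux}
\big(\re\bar EJ\big)'=-\im\omega\;\mathcal E,\qquad
\mathcal E\equiv\frac{|J|^2}{W}+W|E|^2 .
\ee

If $\rIR=\infty$, the retarded solution for $\im\omega>0$ is the one with
$\mathcal E$ integrable at infinity, and its flux $\re\bar EJ$ is positive by
\eq{flux}. If $\rIR<\infty$, we allow any causal boundary condition which does not
inject energy. In either case
\be
\sigma_r(\omega)=\frac{J(r,\omega)}{E(r,\omega)}
\ee
is holomorphic with positive real part for $\im\omega>0$, and it is real on the
imaginary axis. This is the only property of the infrared condition that enters
the bounds. Values at real $\omega$ are limits from above, which exist almost
everywhere.

The conductivity is the boundary value of $Zu^{2-d}A_x'/(i\omega A_x)$, so
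\be
\sigma(\omega)=\frac{iD}{\omega}+\lim_{r\to0}\sigma_r(\omega).
\ee
For $d\ge3$ counterterms must be subtracted, but they do not affect $\re\sigma$.
We normalize $E(0,\omega)=1$. At real $\omega\ne0$ the flux is conserved, and as
in Ref.~\cite{HR} we obtain
\be\label{s1}
\sigma_1(\omega)=|E(r,\omega)|^2\,\re\sigma_r(\omega)\qquad\text{for every }r .
\ee

\subsection{Logarithmic average}

We now relate $\sbar$ to $W$. For a line with a regular left end, \eq{EJ} below
is contained in the entropy identities of Section 2 of Ref.~\cite{BD}. We give
a direct derivation, since our $W\sim r^{2-d}$ is singular at the boundary when
$d\geq3$.

Let $(E_0,J_0)$ be the solution of \eq{line} with $E_0(0)=0$ and $J_0(0)=1$. It is
entire in $\omega$ and is found by iterating
\be\label{volt}
J_0(r)=1-\omega^2\int_0^rdr_1\,W(r_1)\int_0^{r_1}dr_2\,\frac{J_0(r_2)}{W(r_2)} .
\ee
The flux of this solution is negative for $\im\omega>0$. The retarded solution is
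thus not proportional to it, and the normalization $E(0)=1$ is possible. Near the
boundary $E_0=O(r^{d-1})$ and $J=O(r^{2-d})$. The constant Wronskian $EJ_0-E_0J$
therefore equals $1$, which gives
\be\label{wron}
\frac1E=J_0-\sigma_rE_0 .
\ee

Next we estimate the growth in $\omega$ at fixed $r$. Because
$W(r_1)\int_0^{r_1}W^{-1}=O(r_1)$, \eq{volt} shows that the energy $\mathcal E$ of
$(E_0,J_0)$ is bounded at the point $\min(r,1/|\omega|)$, uniformly in $\omega$.
Beyond that point we use
\be\label{gron}
|\mathcal E'|\le\big(2|\im\omega|+|W'/W|\big)\,\mathcal E ,
\ee
which follows from \eq{line}. Since $rW'/W$ is bounded near the boundary, there
are a constant $C$ and an integer $M$, depending on $r$, such that
\be
|E_0|+|J_0|\le C(1+|\omega|)^Me^{r|\im\omega|}.
\ee
Moreover $|1+\sigma_r|\ge\max(1,|\sigma_r|)$. By \eq{wron}, the function
\be
\Phi(\omega)=\frac{e^{i\omega r}}{(1-i\omega)^M\,(1+\sigma_r)\,E}
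\ee
is then bounded and holomorphic in the upper half plane.

Write $\av{\,\cdot\,}$ for the average over the real axis with the Poisson weight
$\kappa/[\pi(\omega^2+\kappa^2)]$, so that $\log\sbar=\av{\log\sigma_1}$. We use
three standard facts about the upper half plane \cite{Garnett}.
\begin{itemize}
\item A bounded holomorphic function obeys
$\log|\Phi(i\kappa)|\le\av{\log|\Phi|}$.
\item The same relation holds with equality for a holomorphic function with
positive real part, such as $1+\sigma_r$ or $1-i\omega$.
\item A positive harmonic function is at least the Poisson average of its
boundary values.
\end{itemize}
The first two give $\av{\log|E|}\le\kappa r+\log|E(r,i\kappa)|$. The third, with
Jensen's inequality, gives $\av{\log\re\sigma_r}\le\log\sigma_r(i\kappa)$.
Inserting these into \eq{s1}, we find
\be\label{EJ}
\sbar(\kappa)\le e^{2\kappa r}\,E(r,i\kappa)\,J(r,i\kappa).
\ee
At $\omega=i\kappa$ the solution is real and $(E^2)'=-2\kappa EJ/W$. Integrating
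from $E(0)=1$ and using \eq{EJ}, we arrive at
\be\label{szego}
2\kappa\,\sbar(\kappa)\int_0^{\rIR}e^{-2\kappa r}\,\frac{dr}{W}\le1 .
\ee
If the integral diverges, this means that $\sbar(\kappa)=0$. For an infinite line
with constant $W$ we have $\sigma_1=W$, and \eq{szego} is an equality.

\section{Bounds on the conductivity}

By \eq{sys}, $D\,dr/W=dH/N$. The integral in \eq{szego} is thus fixed by the way
in which $H$ grows and $N$ decays in the background. We now bound it from below.

If a ground state has $\rIR<\infty$, then $H\to\infty$ makes the integral diverge.
In that case $\sbar=0$ and there is nothing to prove. From now on $\rIR=\infty$.

\subsection{For arbitrary couplings}

We fix $\kappa>0$ with $2\pi T\le\kappa\le1/4$ and put $\rk=1/(4\kappa)\ge1$. We
compare $f$ with the function obtained by freezing $u$ at $\rk$,
\be
\gamma(r)=\frac{(d+1)\,u(\rk)^d}{H(r)} .
\ee
It is strictly decreasing. Since $u$ increases, $f\le\gamma$ for $r\le\rk$ and
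$f\ge\gamma$ for $r\ge\rk$. By \eq{elem}, $\gamma(0)\ge1\ge4\kappa$. For a ground
state $\gamma(\infty)=0$, and for a black brane
$\gamma(\infty)\le f(\infty)=4\pi T\le2\kappa$. So $\gamma$ takes every value
between $2\kappa$ and $4\kappa$.

At each point where $\gamma(r)\ge2\kappa$ we have
\be\label{point}
\frac{e^{-2\kappa r}}{N(r)}\ge\frac{e^{-\gamma(r)\rk}}{N(\rk)} .
\ee
To see this, we distinguish two cases.

\medskip\noindent{\bf i) $r\ge\rk$.} On $[\rk,r]$ we have $f\ge\gamma\ge2\kappa$.
Hence $N(r)\le N(\rk)e^{-2\kappa(r-\rk)}$, and the left side of \eq{point} is at
least $e^{-2\kappa\rk}/N(\rk)$.

\medskip\noindent{\bf ii) $r<\rk$.} On $[r,\rk]$ we have $f\le\gamma(r)$. Hence
$N(r)\le N(\rk)e^{\gamma(r)(\rk-r)}$, and the left side of \eq{point} is at least
the right side multiplied by $e^{(\gamma(r)-2\kappa)r}\ge1$.

\medskip
We change the integration variable to $\gamma$, using $H=\gamma(0)/\gamma$, and
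keep only the interval $2\kappa<\gamma<4\kappa$:
\be
D\int_0^\infty e^{-2\kappa r}\frac{dr}{W}\ \ge\
\frac{\gamma(0)}{N(\rk)}\int_{2\kappa}^{4\kappa}e^{-\gamma\rk}\,\frac{d\gamma}{\gamma^2}
\ \ge\ \frac{\gamma(0)}{8\kappa\,N(\rk)} .
\ee
The last step is Jensen's inequality. Indeed, on this interval the measure
$d\gamma/\gamma^2$ has mass $1/(4\kappa)$, and the mean of $\gamma\rk$ is $\log2$.
Together with \eq{szego}, this gives
\be\label{key}
\sbar(\kappa)\le\frac{4D}{d+1}\,\frac{N(\rk)}{u(\rk)^d} .
\ee
The gauge coupling has dropped out. The averaged conductivity is controlled by
the metric at a single point, whose distance from the boundary in the tortoise
coordinate is $1/(4\kappa)$.

By \eq{elem}, $N(\rk)\le4\kappa\,u(\rk)$, and $u^{1-d}\le(d+1)u_*\le d+1$ for
$r\geq1$. Therefore
\be
\sbar(\kappa)\le16D\kappa .
\ee
We can also integrate \eq{key}. With $|d\kappa|/\kappa^2=4\,d\rk$ and $N\le u'$,
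\be
\int_{2\pi T}^{1/4}\frac{\sbar}{\kappa^2}\,d\kappa
\le\frac{16D}{d+1}\int_{u(1)}^\infty\frac{du}{u^d}\le\frac{16D}{d-1}.
\ee
After $\ell$ is restored, these are the two inequalities in \eq{main1}.

\subsection{For a gauge coupling with bounded slope}

Now suppose that $|\nabla\log Z|\le\alpha$ along the solution, with $\alpha>0$.
In view of \eq{key}, we must show that $N/u^d$ decays at least as $r^{-n_*}$.
We define the non-negative rates
\be
p=\frac{u'}{u},\qquad k=\frac{H'}{H},\qquad m=\frac{\beta'}{\beta}.
\ee
From Eqs.~(\ref{ein2}), (\ref{HW}) and (\ref{sys}),
\be\label{rates}
|\phi'|^2=2d\,pm,\qquad f'=f\,(dp-k),\qquad
\frac{p}{kf}=\frac{Z\beta\,u^{1-2d}}{\rho^2},
\ee
where $dp$ denotes the product of $d$ and $p$. Let $\lambda>1$ be the root of
\be\label{lam}
2(\lambda-1)\big[(d-1)\lambda+2d-1\big]=d\alpha^2 .
\ee
The exponent in \eq{main2} is $n_*=1+1/\lambda$, and it lies between $1$ and $2$.

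The slope condition yields a monotonic quantity. We set
\be
Y=\beta u^{d-1},\qquad\Psi=\frac{p}{kf\,Y^\lambda}.
\ee
The function $Y$ increases, while \eq{rates} gives
\be
\frac{\Psi'}{\Psi}\le\alpha\sqrt{2d\,pm}-(\lambda-1)m-\big[(d-1)\lambda+2d-1\big]p\le0 .
\ee
The second inequality is that between the arithmetic and geometric means,
combined with \eq{lam}.

Next we define
\be
\xi=\left(\frac{u^d}{N}\right)^{1/n_*},\qquad\Xi=\xi+\frac{\xi}{1+f\xi},
\ee
so that $\xi\le\Xi\le2\xi$. From $u^d/N=Y/p$ we obtain
\be\label{ident}
Y^\lambda=\xi\,(p\xi)^\lambda,\qquad kf\xi^2=\frac{(p\xi)^{1-\lambda}}{\Psi}.
\ee
Since $n_*<2$, we have $\xi'\ge\xi(f+dp)/2$. By \eq{rates} and
$f\xi/(1+f\xi)^2\le1/4$,
\be
\left(\frac{\xi}{1+f\xi}\right)'=\frac{\xi'-\xi^2f'}{(1+f\xi)^2}
\ge\frac{kf\xi^2}{(1+f\xi)^2}-\frac{dp\,\xi}{4}.
\ee
Adding the two estimates and using $d\ge2$, we get
\be\label{Xi}
\Xi'\ge\frac{f\xi}{2}+\frac{p\xi}{2}+\frac{kf\xi^2}{(1+f\xi)^2}.
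\ee

Let $r_0$ be the point where $u=1/2$. By \eq{elem}, $u'\ge N\ge7/8$ up to this
point, so $r_0\le4/7$. We put
\be\label{K}
\tau=(d-1)\lambda>1,\qquad K=\max\left(2^d,\ \frac{2^{\tau+1}}{\tau-1}\right),
\ee
and show that $\Xi'(r)\ge1/(4K)$ for every $r\ge r_0$. If $f\xi\ge1$ or $p\xi\ge1$
at $r$, this is immediate from \eq{Xi}. So we assume that both are smaller than
$1$. There remain three cases.

\medskip\noindent{\bf i) $\Psi(r)\le K$.} By \eq{ident}, $kf\xi^2\ge1/K$. The last
term of \eq{Xi} is then at least $1/(4K)$.

\medskip\noindent{\bf ii) $\Psi(r)>K$, and $KfY^\lambda\ge1$ somewhere in
$[r_0,r]$.} By monotonicity, $\Psi>K$ on all of $(0,r]$. On this interval
\eq{rates} implies
\be
f'>p\left(f-\frac1{KY^\lambda}\right).
\ee
Hence $KfY^\lambda$ is increasing wherever it equals $1$, and the inequality
$KfY^\lambda\ge1$ persists up to $r$. By \eq{ident},
$f\xi\ge(p\xi)^{-\lambda}/K>1/K$, so the first term of \eq{Xi} is large enough.

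\medskip\noindent{\bf iii) $KfY^\lambda<1$ throughout $[r_0,r]$.} Here
$f<u^{-\tau}/K$. Since $-N'\le fu'$,
\be
N(r)\ge\frac78-\frac1K\int_{1/2}^\infty\frac{du}{u^\tau}\ge\frac12 .
\ee
Using $p\ge N/u$, $\xi\ge u^{d/n_*}$ and $1<d/n_*<d$, we find
$p\xi\ge Nu^{d/n_*-1}\ge2^{-d}\ge1/K$. So the second term of \eq{Xi} is large
enough.

\medskip
Integrating $\Xi'\ge1/(4K)$ from $r_0$, we obtain for $r\ge1$
\be
\xi\ge\frac\Xi2\ge\frac{r-4/7}{8K}\ge\frac{r}{20K}.
\ee
Thus $N/u^d\le(20K/r)^{n_*}$. Substitution into \eq{key} proves \eq{main2} with
\be\label{Cad}
C(\alpha,d)=\frac{4}{d+1}\,(80K)^{n_*}.
\ee
Notice that \eq{ein3} was never used, which is why the potential is unrestricted.

\subsection{Power laws at zero and finite temperature}

We first consider a ground state with $\sigma_1\ge A\omega^n$ for
$0<\omega\le\omega_0$, where $A>0$. Suppose also that
\be\label{HF}
\int_{\omega_0}^\infty\min(\log\sigma_1,0)\,\frac{d\omega}{\omega^2}>-\infty .
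\ee
This is a condition on the conductivity alone. It holds, for example, if
$\sigma_1$ is positive and continuous and approaches the ultraviolet form
$\sigma_1\propto\omega^{d-2}$. Splitting the integral (\ref{sbar}) at $\omega_0$
gives $\sbar\ge A\kappa^n\,[1-O(\kappa)]$ as $\kappa\to0$. The integral bound in
\eq{main1} and the bound (\ref{main2}) then imply
\be\label{nbound}
n>1\quad\text{for all couplings},\qquad\qquad
n\ge n_*\quad\text{if }|\nabla\log Z|\le\alpha .
\ee
In particular, a strange metal tail, a constant conductivity and a linear
conductivity are all excluded. For $d=2$,
\be
n_*=\frac{\sqrt{4+\alpha^2}}{\sqrt{4+\alpha^2}-1}.
\ee

Let us compare this with Ref.~\cite{LNPP}. The exponent found there is
$\sqrt{1+4c}-1$, with
\be
c=\frac{4(16+4\alpha^2-\eta^2)\,[8+(2\alpha-\eta)(\alpha+\eta)]}
{(16+4\alpha^2+4\alpha\eta-3\eta^2)^2}.
\ee
It is derived under the condition $2a_1>1$, where
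$a_1=1+2\eta(2\alpha-\eta)/[(2\alpha-\eta)^2+16]$. The constant factorizes as
$c=n(n+2)/4$ with $n=2a_1/(2a_1-1)$. So in its range of validity the exponent is
this $n$, which exceeds $1$. The three parameter sets quoted there for
$\omega^{-0.65}$ have $2a_1\approx0.57$, $0.57$ and $0.39$, and they lie outside
that range.

At finite temperature we can take $\kappa=2\pi T$, the first Matsubara frequency.
As an example, suppose that a black brane has a thermally rounded tail,
$\sigma_1\ge A\,(\omega^2+4\pi^2T^2)^{n/2}$ for all $\omega$, with $n<1$. Then
$\sbar(\kappa)\ge A(\kappa+2\pi T)^n$. If $8\pi T\ell\le1$, \eq{main1} gives
\be
(4\pi T)^{1-n}\ge\frac{A}{8D\ell^2}.
\ee
Such a tail cannot persist to arbitrarily low temperature at fixed $A$, $D$ and
$\ell$.

\section{Explicit backgrounds}

To test the bounds we use one canonical scalar and the familiar method of
reconstructing the potential from the solution. We choose
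\be\label{prof}
\phi=b\,\mathrm{arcsinh}\,u,\qquad\beta=(1+u^2)^{\nu/2},\qquad\nu=\frac{b^2}{2d},
\qquad b>0,
\ee
which solves \eq{ein2}. Once Eqs.~(\ref{gauss}) and (\ref{ein1}) are solved,
\eq{ein3} defines $V$ as a function of $u=\sinh(\phi/b)$. The scalar equation then
follows from the Bianchi identity, because $\phi'\ne0$.

\subsection{With a Liouville potential in the infrared}

We take $Z=Z_0e^{\alpha\phi}$ and assume
\be
\nu\ge1,\qquad\zeta\equiv\alpha b+\nu+1-2d>0 .
\ee
The remaining equations are solved by the convergent integrals
\be
h=\rho^2\int_u^\infty\frac{\tilde u^{\,d-2}}{Z\beta}\,d\tilde u,\qquad
N=\int_u^\infty\frac{h\,\tilde u^{\,d}}{\beta}\,d\tilde u,\qquad
r=\int_0^u\frac{d\tilde u}{\beta N},
\ee
with $\rho$ fixed by $N(0)=1$. The potential is analytic, with $V(0)=-d(d+1)$,
and the metric is asymptotically AdS. At large $u$,
\be
h\sim u^{-d-\zeta},\qquad N\sim u^{1-\nu-\zeta},\qquad r\sim u^\zeta,\qquad
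V\sim-e^{-\eta\phi/2},\qquad\eta=2\alpha-\frac{4d}{b}.
\ee
So this is a ground state, and for $d=2$ it is an AdS completion of the Liouville
solution of Ref.~\cite{LNPP}. Its admittance behaves as $W\sim r^{-n}$, with
\be\label{nex}
n=1+\frac{\nu+d-1}{\zeta}.
\ee

The low frequency exponent could be read off by the usual matching argument
\cite{GKPT,HR}, but $\sbar$ requires control at all frequencies. We write $\asymp$
for equality up to a factor bounded above and below by positive constants. The
explicit solution shows that $r(\log W)'$ and $r^2(\log W)''$ are bounded on
$(0,\infty)$ and that $W\int_0^rW^{-1}\asymp r$.

For real $\omega>0$, $J_0$ and $X=-iE_0$ are real. The ingoing condition is
$\sigma_r/W\to1$ as $r\to\infty$. Hence Eqs.~(\ref{s1}) and (\ref{wron}) give
$\sigma_1=1/\mathcal E(\infty)$, where $\mathcal E=J_0^2/W+WX^2$. We follow
$\mathcal E$ through three regions. For a small constant $c_1$, \eq{volt} shows
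that $\mathcal E\asymp1/W(1/\omega)$ at $r=c_1/\omega$. Between $c_1/\omega$ and
$c_2/\omega$, for any fixed $c_2>c_1$, it changes by a bounded factor because of
\eq{gron}. For $r\ge c_2/\omega$ we use
\be
\left[\mathcal E+\frac{(\log W)'}{\omega}J_0X\right]'=\frac{(\log W)''}{\omega}J_0X,
\qquad|J_0X|\le\frac{\mathcal E}{2}.
\ee
If $c_2$ is large, the bracket is comparable to $\mathcal E$ and its logarithmic
derivative is $O(1/\omega r^2)$, so it too changes by a bounded factor. We
conclude that $\sigma_1(\omega)\asymp W(1/\omega)$ for all $\omega>0$. That is,
$\sigma_1\asymp\omega^n$ for $\omega\le1$ and $\sigma_1\asymp\omega^{d-2}$ for
$\omega\ge1$. In particular \eq{HF} holds, and $\sbar\asymp\kappa^n$ for
$\kappa\le1$.

Two choices of parameters show that the exponents in the bounds are optimal.

\medskip\noindent{\bf i) $\nu=1$.} As $\alpha$ varies, $\zeta$ takes every positive
value, and $n=1+d/\zeta$ takes every value above $1$. Thus the exponents allowed
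by the first condition in \eq{nbound} all occur.

\medskip\noindent{\bf ii) $b=d\alpha/(\lambda-1)$, for any given $\alpha>0$.} By
\eq{lam}, $(\lambda-1)\nu=(d-1)\lambda+2d-1$, so $\nu>1$. Also
$\alpha b=2(\lambda-1)\nu$, which gives $\zeta=\lambda(\nu+d-1)$ and $n=n_*$. The
least exponent over all potentials is therefore attained by a potential with a
Liouville tail, with $\eta=2\alpha-4(\lambda-1)/\alpha$.

\subsection{With an oscillating gauge coupling}

Finally we show that \eq{HF} cannot be omitted from the first statement in
\eq{nbound}. We set $d=2$ and fix any $n>-1$. The idea is to make the bulk a
finely layered medium, in which long waves propagate much more slowly than light.
Related results on rapidly oscillating coefficients can be found in
Ref.~\cite{Gubkin}.

Let $W_0(y)=(1+y)^{-n}$ for $y\ge0$. We choose a smooth function $\vartheta(y)$
which vanishes for $y\le1$, has $|\vartheta|<1$, and satisfies
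\be
\frac1{2j}\le\int_j^{j+1}\sqrt{1-\vartheta^2}\,dy\le\frac1j\quad(j=1,2,\dots),
\qquad|\Theta(y)|\le e^{-y^2},\qquad\Theta\equiv-\int_0^y\vartheta .
\ee
For this it suffices to place on each interval $[j,j+1]$ sufficiently many
periods of a smoothed square wave with zero mean and amplitude close to $1$. We
then define
\be
r=\int_0^y\sqrt{1-\vartheta^2}\,d\tilde y,\qquad
W=W_0\sqrt{\frac{1-\vartheta}{1+\vartheta}} .
\ee
The coordinate $r$ tends to infinity, but $r\le2+\log(1+y)$. An integration by
parts gives $\int_0^rW^{-1}dr=(1+y)^{1+n}/(1+n)+O(1)$, which therefore grows at
least exponentially in $r$.

To find a background with this $W$, we use \eq{prof} with $\nu=1/2$ and integrate
\eq{sys}, with $N'=-fN$, from $H=N=1$ and $u=0$. Since $u'\le\sqrt{1+u}$, we have
$u\le r+r^2/4$. As long as $N\ge1/2$,
\be
\log\frac1N\le3\int_0^\infty\frac{(r+r^2/4)^2}{1+\frac D2\int_0^rW^{-1}}\,dr .
\ee
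By dominated convergence, the right side is smaller than $\log2$ for large $D$.
For such $D$ we have $N>1/2$ everywhere, and so $H$, $u$ and $\phi$ all tend to
infinity. This is a ground state with $\rho^2=3D$. The coupling $Z=WH^2$ and the
potential (\ref{ein3}) are smooth functions of $\phi\in[0,\infty)$, and they can
be extended smoothly to $\phi<0$.

In the coordinate $y$, \eq{line} reads
\be
\partial_yE=\frac{i\omega(1+\vartheta)}{W_0}\,J,\qquad
\partial_yJ=i\omega(1-\vartheta)W_0\,E .
\ee
For $\vartheta=0$ the retarded solution is proportional to
$(1+y)^\delta H^{(1)}_\delta(\omega(1+y))$, where $\delta=(1+n)/2$ and
$H^{(1)}$ is the Hankel function. At $y=0$ its ratio $J/E$ is
\be
\sigma^{(0)}=-i\,\frac{H^{(1)}_{\delta-1}(\omega)}{H^{(1)}_\delta(\omega)},\qquad
\re\sigma^{(0)}=\frac{2}{\pi\omega\,|H^{(1)}_\delta(\omega)|^2}.
\ee
Let $U$ and $U_0$ be the fundamental matrices with and without $\vartheta$, both
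equal to the identity at $y=0$. Then $Q=U_0^{-1}U$ obeys
\be
\partial_yQ=\vartheta BQ,\qquad
B=i\omega\,U_0^{-1}\begin{pmatrix}0&1/W_0\\-W_0&0\end{pmatrix}U_0,
\ee
and consequently
\be
\partial_y\big[(1+\Theta B)Q\big]=\Theta\,\big(\partial_yB+\vartheta B^2\big)Q .
\ee
The matrices $B$ and $\partial_yB$ grow at most exponentially in $y$, locally
uniformly in $\omega$, while $|\Theta|\le e^{-y^2}$. So $Q$ converges faster than
any exponential to an entire matrix $Q_\infty(\omega)$ with unit determinant and
$Q_\infty(0)=1$.

It follows that the solution with initial value $Q_\infty^{-1}(1,\sigma^{(0)})^T$
approaches the retarded solution for $\vartheta=0$ faster than any exponential.
It is therefore the retarded solution of our problem, and at real $\omega$ it
carries the flux $\re\sigma^{(0)}$. As $\omega\to0$ we have
$Q_\infty^{-1}=1+O(\omega)$ and $\omega\sigma^{(0)}\to0$. Hence
\be
\sigma_1(\omega)=\frac{\re\sigma^{(0)}}
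{\big|(Q_\infty^{-1})_{11}+(Q_\infty^{-1})_{12}\,\sigma^{(0)}\big|^2}
=\frac{\pi}{\Gamma(\delta)^2}\left(\frac\omega2\right)^{n}\big[1+o(1)\big].
\ee
With $n=-2/3$ this is an asymptotically AdS, finite density ground state of a
theory with a single massless gauge field whose conductivity has the strange
metal exponent. By \eq{nbound} it must violate \eq{HF}. Its conductivity is thus
so strongly suppressed at high frequencies that the logarithmic integral
diverges.

\section{Discussion}

We have bounded the optical conductivity of Einstein-Maxwell-dilaton theory in
terms of the Drude weight, the enthalpy and the ultraviolet value of $L^d/G_N$.
The mechanism has two parts. A large conductivity at low frequency forces $H$ to
grow slowly, so that the enthalpy stays deep in the bulk. By the null energy
condition this enthalpy then produces a horizon, and the state cannot be cold.

Among ground states obeying the high frequency condition (\ref{HF}), the possible
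power laws are exactly those with $n>1$. When the slope of $\log Z$ is at most
$\alpha$, the least possible exponent is $n_*$, and it is attained with a
Liouville potential in the infrared. No other potential, and no departure from
scaling, can lower it. A negative exponent can be produced by a layered bulk, but
only at the price of violating \eq{HF}.

The bounds apply to the average $\sbar$, and they do not exclude narrow peaks in
$\sigma_1$. We have not tried to optimize their numerical constants. We also do
not know whether \eq{HF} can be omitted when $|\nabla\log Z|$ is bounded, since
the example of Section 5.2 was built without that restriction.

The derivation uses translation invariance, the absence of charged bulk matter,
and the fact that the fluctuating gauge field is the only one carrying electric
flux. The negative exponents of Refs.~\cite{KPB,BCG} arise when one of these
assumptions fails. It would be interesting to extend \eq{szego} to the matrix
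valued lines which describe several gauge fields or momentum relaxation, and to
find which combination of currents remains bounded.

\end{document}
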